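\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Exponential and algebraic saturation of the conductance\\ in a nanowire with directed chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We calculate the classical conductance of a wire with one rough wall in a
  perpendicular magnetic field. For a perfectly diffuse wall we obtain the exact
  rate and amplitude of its saturation with length, and an explicit formula with
  a rigorous error bound for all lengths. In weak fields this formula is
  asymptotically exact from the Knudsen regime to the exponential tail, while
  the known formula based on the Peclet length is not. The exponential gives way
  to a power law if the wall becomes specular at grazing incidence, and it is
  ruled out for a deterministic wall of semicircles of any positive radius.
\end{abstract}
\maketitle
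\def\av#1{\langle #1\rangle}
\def\pr{{\rm Prob}}
\def\dir{_{\rm dir}}

The conductance of an ordinary wire falls to zero with increasing length because
its electrons diffuse without bias. This can change when time-reversal symmetry
is broken. In a mixed phase space the chaotic trajectories may then acquire a net
velocity, which is balanced by regular motion in the opposite direction
\cite{FYZ00,S+01}. Such {\em directed chaos} occurs in a ballistic channel with
one smooth and one rough wall in a perpendicular magnetic field \cite{SP05}.
Prusty and Schanz \cite{PS06} showed that the conductance of this channel levels
off. By matching a Fokker-Planck equation to a persistent random walk they
arrived at the transmission
\begin{equation}\label{ps}
t_{\rm PS}(L)={\mu\over 1-(1-\mu)\,e^{-L/\lambda}}
\end{equation}
for a sample of length $L$. Here $\mu$ is the flux of the regular orbits and
$\lambda$ is the Peclet length of the chaotic ones. The formula fits their
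simulations closely, but to our knowledge its range of validity has not been
established. Later work has treated tunneling and localization in the same
geometry \cite{F+06}, and diffusive wires with unequal numbers of left- and
right-moving channels, where the saturation is again exponential
\cite{TW08,KSO16}.

In this letter we derive the transmission from the dynamics. For the perfectly
diffuse wall simulated in \cite{PS06} we find the exact rate and amplitude of the
saturation, Eqs.~(\ref{exact}) and (\ref{amp}) below. In weak fields both differ
from Eq.~(\ref{ps}). Our main result, Eq.~(\ref{main}), is an explicit formula
with a rigorous error bound, valid for all lengths and all cyclotron radii above
the channel width. For long wires in weak fields its relative error tends to zero
uniformly, even for the exponentially small difference $t-\mu$, whereas
Eq.~(\ref{ps}) can be wrong by an arbitrarily large factor. We then ask how much
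depends on the wall. For angle-dependent specularity, Eq.~(\ref{crit}) is
necessary and sufficient for exponential saturation. Standard models of a rough
surface violate it and lead to the power law (\ref{power}). For the deterministic
wall of semicircles, Eqs.~(\ref{low2}) and (\ref{low1}) show that $t-\mu$ is at
least of order $L^{-2}$, and for almost every field at least of order $L^{-1}$.

We adopt the model and the units of \cite{PS06}. Independent classical electrons
move with unit speed in the strip $0\le y\le1$, on clockwise arcs of radius
$r\ge1$. The upper wall is a mirror. If $\varphi$ is the direction of motion, then
$u=\cos\varphi-y/r$ is conserved until the electron is scattered at $y=0$. Orbits
with $u<-1$ never get there. They skip along the upper wall to the left and carry
the flux $\mu$. All other orbits consist of flights from the lower wall back to
it, with displacement
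\begin{equation}\label{step}
X=2r\Big[\sqrt{1-u^2}-\sqrt{[1-(u+1/r)^2]_+}\,\Big]\,,
\end{equation}
where $x_+=\max(x,0)$. In equilibrium the flights start with density $dx\,du/2$,
$|u|<1$. Denoting averages by brackets, one has \cite{SP05}
\begin{equation}
\av X=\mu={r\over2}(\theta-\sin\theta\cos\theta)\,,\quad\cos\theta=1-{1\over r}\,.
\end{equation}

We shall need the distribution of $X$. For $u>1-1/r$ a flight is a single arc.
Otherwise it consists of two arcs with chord $\zeta=(1+X^2/4)^{1/2}$. The
directions at the ends of an arc differ from that of its chord by
$\pm\arcsin(\zeta/2r)$, and adding their cosines gives
$u+1/2r=(X/2\zeta)(1-\zeta^2/4r^2)^{1/2}$. After differentiation we find that $X$
is confined to $|X|\le a\equiv2\sqrt{2r-1}$ and has there the density
\begin{equation}\label{dens}
p(x)={1-\zeta^4/4r^2\over4\zeta^3\sqrt{1-\zeta^2/4r^2}}
+{x_+\over8r^2\sqrt{1-x^2/4r^2}}\,,
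\end{equation}
with $\zeta^2=1+x^2/4$. We have $\zeta^2\le2r$ throughout and $\zeta^2\le5r/4$ for
$|x|\le a/2$. The second term has total weight $1/2r\le4/a^2$. Hence
\begin{equation}\label{tails}
\begin{split}
p(x)&\ge c\,(1+|x|)^{-3}\qquad(|x|\le a/2)\,,\\
\pr(|X|>x)&\le C\,(1+x)^{-2}\qquad(x\ge0)\,.
\end{split}
\end{equation}
Here and below $c$ and $C$ stand for positive constants which depend neither on
$r$ nor on $L$.

At the lower wall an electron is scattered diffusely with probability $q(u)>0$
and is reflected specularly otherwise. After diffuse scattering the new $u$ is
drawn from the density $q(u)/2\bar q$, where $\bar q=\av q$, so that equilibrium
is preserved. The wall simulated in \cite{PS06} is $q\equiv1$. The points of
diffuse scattering form a random walk with independent steps $Y$. Each step
consists of a geometrically distributed number of identical flights, $1/q(u)$ on
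average, and therefore $\bar q\av Y=\mu$.

Let the rough section occupy $0<x<L$, with ideal leads in the same field attached
on both sides \cite{F+06}. The Landauer conductance is
$G=(2e^2/h)(k_{\rm F}/\pi)\,t(L)$, where $t$ is the transmitted flux. Let $h(x)$ be
the probability that the walk, started at $x$, reaches $x\ge L$ before $x\le0$. The
leads inject the same equilibrium flux as an infinite continuation of the rough
wall would. Hence
\begin{equation}\label{flux}
\begin{split}
t(L)&=\bar q\int_{-\infty}^0dx\,\av{h(x+Y)}\,,\\
\tau(L)&=\bar q\int_L^\infty dx\,\av{1-h(x+Y)}
\end{split}
\end{equation}
are the fluxes of non-regular electrons transmitted to the right and to the left,
respectively.

Both can be read off from a single trajectory in the infinite rough wire. Start
it at $x\to-\infty$. By the renewal theorem (\cite{Feller}, Ch.~XI.9), the mean
number of its visits to $dx$ tends to $dx/\av Y$. The theorem applies to the
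integrands in Eq.~(\ref{flux}) because they are monotone and integrable. We count
each traversal of the sample at the last visit to the side from which it starts.
The mean numbers of traversals to the right and to the left are then $t/\mu$ and
$\tau/\mu$. Since the trajectory ends at $+\infty$, these numbers differ by one,
and
\begin{equation}\label{series}
t=\mu+\tau\,,\qquad\tau=\mu\sum_{k\ge1}p_k\,,
\end{equation}
where $p_k$ is the probability of at least $k$ traversals to the left. Let
$\psi(y)$ be the probability that the walk ever moves a distance $y$ to the left
of its starting point. Then $p_k\le\psi(L)^k$. On the other hand, $\tau$ contains
the single steps which jump over the whole sample. Thus
\begin{equation}\label{sandwich}
\tau\dir\equiv\bar q\,\av{(-Y-L)_+}\le\tau\le{\mu\,\psi(L)\over1-\psi(L)}\,.
\end{equation}

We begin with the diffuse wall, $q\equiv1$ and $Y=X$. The function
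$f(s)=\av{e^{-sX}}$ is convex, starts from $f(0)=1$ with slope $-\mu$, and grows
without bound. So there is exactly one $\kappa>0$ with
\begin{equation}\label{kappa}
f(\kappa)={1\over2}\int_{-1}^1du\,e^{-\kappa X(u)}=1\,.
\end{equation}
For the positions $x_n$ of the walk, $e^{-\kappa x_n}$ is a martingale. Stopping
it at the first passage below $-y$ gives
$e^{-\kappa(y+a)}\le\psi(y)\le e^{-\kappa y}$, because no step is longer than $a$.
For the same reason the walk arrives on the right at most $a$ beyond $L$, so that
$p_k\ge\psi(L+a)^k$. Summing Eq.~(\ref{series}) we obtain, for all $L>0$,
\begin{equation}\label{exact}
t(L)={\mu\over1-e^{-\kappa[L+\ell(L)]}}\,,\qquad0\le\ell(L)\le2a\,.
\end{equation}
This accounts for the form of Eq.~(\ref{ps}) and identifies the true decay length
as $1/\kappa$.

The limit of $\ell(L)$ follows from three standard facts about a walk with bounded
continuous steps and positive drift (\cite{Feller}, Chs.~XI, XII, XVIII). Set
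$x_0=0$. Let $H_+$ be the first positive value of $x_n$, and $-H_-$ the first
negative one if there is any. First, $1-f=W_+W_-$ with the entire functions
$W_+(s)=1-\av{e^{-sH_+}}$ and $W_-(s)=1-\av{e^{sH_-};H_-<\infty}$, and
\[
\ln W_\pm(s)=-\sum_{n\ge1}{1\over n}\av{e^{-sx_n};\pm x_n>0}
\]
for $s>0$ and $s\le0$, respectively. Second, the overshoot $\omega$ over a distant
level has density $\pr(H_+>\omega)/\av{H_+}$, whence
$\av{e^{-\kappa\omega}}=W_+(\kappa)/\kappa W_+'(0)$. Third, by Cram\'er's estimate,
$e^{\kappa y}\psi(y)\to W_-(0)/\kappa|W_-'(\kappa)|$.

Now $\tau/\mu=\av{\psi(L+\omega)}+O(e^{-2\kappa L})$, so $e^{\kappa L}\tau/\mu$ tends
to the product $A$ of these two constants. Differentiating the factorization at
the zeros $W_+(0)=W_-(\kappa)=0$ gives $W_+'(0)W_-(0)=\mu$ and
$W_+(\kappa)|W_-'(\kappa)|=f'(\kappa)$. Hence
$A=[W_+(\kappa)W_-(0)]^2/\kappa^2\mu f'(\kappa)$. The logarithm of
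$W_+(\kappa)W_-(0)$ is $-\sum_nn^{-1}\av{\min(1,e^{-\kappa x_n})}$. We insert
\[
\min(1,e^{-\kappa x})={\kappa\over2\pi}\int dk\,{e^{-(\kappa/2+ik)x}\over k^2+\kappa^2/4}
\]
and sum under the integral, which is allowed since
$|f(\kappa/2+ik)|\le f(\kappa/2)<1$. The result is $t-\mu\simeq\mu Ae^{-\kappa L}$,
where $A=e^{-\kappa\ell(\infty)}$ is given by
\begin{equation}\label{amp}
A={1\over\kappa^2\mu f'(\kappa)}
\exp\left[{\kappa\over\pi}\int dk\,{\ln|1-f(\kappa/2+ik)|\over k^2+\kappa^2/4}\right].
\end{equation}
Overshoot corrections of this kind are familiar from sequential analysis
\cite{Sie79} and from the overflow of finite queues \cite{Pih05}.

In \cite{PS06} the electrons are absorbed at the cross sections $x=0$ and $x=L$
instead of entering leads. This makes little difference. Either transmission is
the equilibrium rate of traversals, by the continuous trajectory in one case and
by its collision points in the other. A flight is monotone in $x$ unless
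$-1/r<u<0$. In that case it consists of four pieces directed left, right, right
and left, each of horizontal extent at most $r-\sqrt{r^2-1}\le1/r$, and it stays
within an interval of length $2/r$. The transmission with absorbing sections
therefore lies between $t(L)$ and $t(L-4/r)$ for $L>4/r$. The rate $\kappa$ is the
same, and the shift is far below the accuracy of the expansions that follow.

For weak fields, $a\to\infty$, Eq.~(\ref{dens}) becomes
\begin{equation}\label{pweak}
p(x)={2\over(4+x^2)^{3/2}}+{4x_+-|x|\over32r^2}+O\Big({1\over\zeta r^2}\Big)\,.
\end{equation}
With $8r=a^2+4$, integration over $|x|\le a$ yields
\begin{equation}\label{mom}
\begin{aligned}
\mu&={8\over3a}+O(a^{-3})\,,&\av{X^2}&=4\ln a-3+o(1)\,,\\
\av{X^3}&={8a\over5}+O(1)\,,&\av{|X|^3}&={24a\over5}+O(1)\,,
\end{aligned}
\end{equation}
and $\av{X^4}=O(a^2)$. Write $\sigma^2=\av{X^2}$. Since $e^{-y}\ge1-y+y^2/3$ for
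$|y|\le1$, we have $f(4\mu/\sigma^2)>1$ for large $a$. Thus $\kappa a=O(1/\ln a)$,
and by continuity $\kappa a\le C$ for all $r\ge1$. We may now expand
Eq.~(\ref{kappa}) as $\mu=\kappa\sigma^2/2-\kappa^2\av{X^3}/6+O(\kappa^3a^2)$, which
gives
\begin{equation}\label{kweak}
{\kappa\sigma^2\over2\mu}=1+{8\over45\ln^2a}+O(\ln^{-3}a)\,.
\end{equation}
In particular $\kappa\simeq4/(3a\ln a)$.

The Peclet length is $\lambda=\av{(X-vT)^2}/2\mu$, where $T$ is the flight time and
$v=\mu/\av T$ the drift velocity. (The coefficient in the Fokker-Planck equation
is half the growth rate of the variance found in \cite{SP05}. With the full rate,
$\lambda$ would be twice as large.) We have $\av T\ge1$ and $T\le C(1+|X|)$. Flights
with two arcs cancel in $\av{XT}$ by symmetry, and the others have probability
$1/2r$, so $\av{XT}=O(1)$. It follows that $2\mu\lambda=\sigma^2+O(1/a)$.
Consequently Eq.~(\ref{kweak}) is also the expansion of $\kappa\lambda$: the Peclet
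length is correct to leading order, but for every sufficiently weak field it is
too large.

Equation~(\ref{exact}) says little when $L$ is of order $a$ or smaller. To cover
all lengths we use the bilinear functional
\begin{equation}
B[g,\tilde h]=\int dx\,g(x)\,\av{\tilde h(x+X)-\tilde h(x)}\,.
\end{equation}
Variational methods have a long history for unbiased molecular flow \cite{DeM61}
and have been extended to non-reversible Markov chains \cite{GL14}. The issue here
is an error estimate that stays uniform in the presence of bias and long flights.
Inside the sample $\av{h(x+X)}=h(x)$. By Eq.~(\ref{flux}), $t=B[g,h]$ for any $g$
which equals $1$ for $x\le0$ and $0$ for $x\ge L$. As trial functions we take
\[
h_0(x)={1-e^{-\kappa x}\over Z}\quad(0\le x\le L)\,,\qquad Z=1-e^{-\kappa L}\,,
\]
continued by $0$ to the left and $1$ to the right, and $g_0(x)=h_0(L-x)$.

To evaluate $t_0=B[g_0,h_0]$, define $J(z)=\av{(X-z)_+}$ for $z>0$ and
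$J(z)=\av{(z-X)_+}$ for $z<0$. This is the flux of single flights across a segment
of length $|z|$. For the step functions $\Theta(x_1-x)$ and $\Theta(x-x_2)$ the
functional equals $J(z)+\mu\Theta(-z)$ with $z=x_2-x_1$. Superposing such steps
with the weights $-g_0'(x_1)$ and $h_0'(x_2)$ we get
\begin{equation}\label{t0}
t_0=S\int_{-L}^Ldz\,(L-|z|)\,e^{-\kappa z}\,[J(z)+\mu\Theta(-z)]\,,
\end{equation}
where $S=\kappa^2e^{-\kappa L}/Z^2$. Taylor's formula with integral remainder shows
that $\int dz\,e^{-\kappa z}J(z)=[f(\kappa)-1+\kappa\mu]/\kappa^2=\mu/\kappa$. Using
$(L-|z|)_+=L-\min(|z|,L)$ we arrive at $t_0=\mu/Z-S\,m(L)$ with
\begin{equation}\label{m}
m(L)=\int_{-a}^adz\,\min(|z|,L)\,e^{-\kappa z}J(z)\,.
\end{equation}

It remains to bound $t_0-t$. The difference $\eta=h_0-h$ vanishes outside the
sample. Inside we have $\av{\eta(x+X)}-\eta(x)=\rho(x)$, where
$\rho(x)=\av{h_0(x+X)}-h_0(x)$. A shift of the integration variable gives
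\[
t_0-t=B[g_0,\eta]=\int_0^Ldx\,\eta(x)\,\rho(L-x)\,.
\]
Because of Eq.~(\ref{kappa}), only steps which leave the sample contribute to
$\rho$. Explicitly, $\rho(x)=(\kappa/Z)e^{-\kappa x}\beta(x)$ with
\begin{align*}
\beta(x)&=b_-(x)-b_+(L-x)\,,\\
b_\pm(x)&=\int_x^\infty dz\,e^{\mp\kappa z}\,\pr(\pm X>z)\,.
\end{align*}
We write $\eta(x)=(\kappa/Z)e^{-\kappa x}w(x)$ as well. Then
\begin{gather}
\av{e^{-\kappa X}w(x+X)}-w(x)=\beta(x)\quad(0<x<L)\,,\label{weq}\\
t_0-t=S\int_0^Ldx\,w(x)\,\beta(L-x)\,.\label{err}
\end{gather}
Multiplication of Eq.~(\ref{weq}) by $w$ and Parseval's identity lead to
\begin{equation}\label{norm}
\|w\|^2\equiv\int{dk\over2\pi}\,\Lambda(k)\,|\hat w(k)|^2=-\int_0^Ldx\,w\,\beta\,,
\end{equation}
where $\Lambda(k)=\av{e^{-\kappa X}(1-\cos kX)}$. Now cut off $b_\pm$ at $x=L$ and
continue it as an odd function. This does not change $\int dx\,w\,b_\pm$, since $w$
vanishes outside the sample. The Cauchy-Schwarz inequality in Fourier space then
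gives $|\int_0^Ldx\,w\,b_\pm|\le N_\pm\|w\|$ with
\begin{equation}\label{N}
N_\pm^2={4\over\pi}\int_0^\infty{dk\over\Lambda(k)}
\left[\int_0^Ldx\,b_\pm(x)\sin kx\right]^2.
\end{equation}
The same holds for $b_\pm(L-x)$, because a reflection of $w$ preserves its norm.
Equation~(\ref{norm}) implies $\|w\|\le N_++N_-$, and Eq.~(\ref{err}) then implies
$|t_0-t|\le S(N_++N_-)^2$. We have thus proved, for all $r\ge1$ and $L>0$,
\begin{equation}\label{main}
\begin{gathered}
t(L)={\mu\over1-e^{-\kappa L}}-{\kappa^2\,[m(L)+\Delta]\over4\sinh^2(\kappa L/2)}\,,\\
|\Delta|\le(N_++N_-)^2\,.
\end{gathered}
\end{equation}
Both $m(L)$ and the error bound are explicit integrals over the flight length
(\ref{step}). No parameter is adjusted.

How small is $\Delta$? Let $L\ge1$ and $L_a=\min(L,a)$. The functions $b_\pm$ are
nonnegative, decreasing, and zero beyond $a$. By Eq.~(\ref{tails}) and
$\kappa a\le C$ they are at most $C/(1+x)$. The half periods of the sine in
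Eq.~(\ref{N}) contribute with alternating sign and decreasing size. The inner
integral is therefore bounded by the first half period, that is by
$C\min(kL_a,1,1/k)$. Further, Eq.~(\ref{tails}) gives
$\Lambda(k)\ge ck^2\ln[1+\min(a,1/k)]$ for $k\le1$, if we keep only
$|x|\le\min(a/2,1/k)$ in the average. For $k\ge1$ it gives $\Lambda(k)\ge c$, if we
keep $|x|\le1$. Splitting the $k$ integral at $1/L_a$ and $1$ we find
\begin{equation}\label{delta}
|\Delta|\le C\,{L_a\over\ln(1+L_a)}\,.
\end{equation}

This has to be compared with $M=(t_0-\mu)/S=\mu Z/\kappa^2-m(L)$. For
$1\le L\le a$ we use the equivalent form
\[
M=\int dz\,(L-|z|)_+\,e^{-\kappa z}J(z)-\mu\,{\kappa L-Z\over\kappa^2}\,.
\]
The last term is at most $\mu L^2/2=O(L)$ in size. Equation~(\ref{pweak}) gives
$J(z)=1/|z|+O(|z|^{-3}+1/a)$ for $1\le|z|\le a$, and $J$ is bounded. Hence
$M=2L\ln L+O(L)$. For $L\ge a$ we have instead
$m=\av{|X|^3}[1+O(\kappa a)]/6=4a/5+O(a/\ln a)$. As $\mu/\kappa\simeq2\ln a$, this
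yields $M\ge c\min(L,1/\kappa)\ln a$ for large $a$. In both cases
\begin{equation}\label{unif}
{t(L)-\mu\over t_0(L)-\mu}=1+O\Big({1\over\ln^2L_a}\Big)\qquad(L_a\to\infty)\,,
\end{equation}
{\em uniformly in length and field}. For $L\ge1/\kappa$ the error improves to
$O(\ln^{-3}a)$.

Two limits show where Eq.~(\ref{ps}) fails. For $1\le L\le a$ we obtain
\begin{equation}
t(L)={2\ln L+O(1)\over L}\,.
\end{equation}
This is the logarithmic law of Knudsen flow between plates \cite{Cla32}, which is
seen to persist in a magnetic field up to the length $a$. In contrast,
$t_{\rm PS}\to1$ for $r\to\infty$ at any fixed $L$, because $\mu\lambda\simeq2\ln a$
diverges. For $L\to\infty$, Eqs.~(\ref{main}) and (\ref{delta}) give
$1-A=\kappa^2[m(\infty)+O(a/\ln a)]/\mu$, that is
\begin{equation}\label{aweak}
1-A={8\over15\ln^2a}+O(\ln^{-3}a)\,.
\end{equation}
Equation~(\ref{ps}) has the much smaller quantity $\mu\simeq8/3a$ in this place.
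The difference builds up very slowly, however. To leading order
$(1-A)/\mu=16a/5\sigma^4$, and with $\sigma^2=4\ln a-3$ this ratio happens to stay
between $0.7$ and $1$ for $10\le r\le200$. This suggests why Eq.~(\ref{ps}) works so
well in the simulations of \cite{PS06}.

We turn to a wall with general $q(u)$. Averaging over the geometric number of
flights in Eq.~(\ref{sandwich}), we find
\begin{equation}\label{tdir}
\tau\dir=\int_{X<0}{du\over2}\,|X|\,(1-q)^n\Big[1-q\Big({L\over|X|}-n\Big)\Big]\,,
\end{equation}
where $n$ is the integer part of $L/|X|$. The square bracket lies between $1-q$
and $1$. We claim that $t-\mu$ is bounded by a decaying exponential if and only if
\begin{equation}\label{crit}
\mathop{\rm ess\,inf}_{X(u)<0}\ {q(u)\over|X(u)|}>0\,.
\end{equation}
Suppose that this holds. For small $s>0$ and $X<0$ we have
$1-(1-q)e^{s|X|}\ge q-2s|X|\ge q/2$, so the conditional mean
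$qe^{s|X|}/[1-(1-q)e^{s|X|}]$ of $e^{-sY}$ is bounded. Since $\av Y>0$, it follows
that $\av{e^{-sY}}<1$ for some $s>0$. Then $\psi(y)\le e^{-sy}$, and
Eq.~(\ref{sandwich}) gives the bound. If Eq.~(\ref{crit}) fails, then for every
small $s$ there is a set of positive measure with $X<0$ and $q<s|X|\le1/2$. On it
$(1-q)^{n+1}\ge e^{-1-2sL}$, so that $\tau\dir$ decays more slowly than any
exponential.

A constant specularity \cite{SP05} satisfies Eq.~(\ref{crit}). But a physical
rough surface becomes a mirror at grazing incidence. Assume
$q\simeq q_0\phi^\gamma$ with $\gamma>0$ for $u=-\cos\phi\to-1$, and let $q$ be
bounded below for the remaining directions with $X<0$. For large $L$,
Eq.~(\ref{tdir}) is dominated by $\phi\to0$, where $|X|\to a$, and
$\tau\dir\simeq(a/2)\int_0^\infty d\phi\,\phi\,\exp(-q_0\phi^\gamma L/a)$. This is a
power of $L$. For a walk with finite positive drift whose integrated tail
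$\av{(-Y-L)_+}$ is regularly varying, Veraverbeke's theorem \cite{Ver77} states that
$\psi(L)\simeq\av{(-Y-L)_+}/\av Y$. Here this reads $\mu\psi\simeq\tau\dir$. The two
bounds in Eq.~(\ref{sandwich}) therefore merge, as in the corresponding problem for
queues \cite{Jel99}, and
\begin{equation}\label{power}
t(L)-\mu\simeq{a\over4}\,\Gamma\Big(1+{2\over\gamma}\Big)\Big({a\over q_0L}\Big)^{2/\gamma}.
\end{equation}
Soffer's specularity parameter \cite{Sof67} corresponds to $\gamma=2$. The excess
transmission is then $(2r-1)/q_0L$, so an Ohmic term reappears on top of the
saturation value. Short-range roughness in the Born approximation \cite{Fal83}
corresponds to $\gamma=1$ and gives $a^3/2q_0^2L^2$.

A similar effect occurs in the deterministic billiard of \cite{SP05,PS06}, whose
lower wall is a row of touching semicircles of radius $R$. Put their tops at $y=0$
and $x=0,\pm2R,\dots$, let $r>1$, and place absorbing sections at two tops a
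distance $L$ apart. Area preservation makes the transmission equal in both
directions \cite{PS06}. So $t-\mu$ is at least the flux of those electrons which
cross the sample to the left and dip below $y=0$ without touching a semicircle.

Such an electron has its guiding center at $(\xi,r-\epsilon)$ with
$0<\epsilon<r-1$. It moves monotonically to the left, and each reflection at the
upper wall decreases $\xi$ by
\[
d(\epsilon)=2\sqrt{r^2-(r-1-\epsilon)^2}\,,\qquad d(0)=a\,.
\]
In these coordinates the flux element ${1\over2}|\cos\varphi|\,dy\,d\varphi$ is
$d\xi\,d\epsilon/2r$, and $\xi$ covers an interval of length $d$. An arc clears a
semicircle if the two centers are more than $r+R$ apart. It thus clears all of them
if the distance from $\xi$ to the nearest top exceeds
\[
\delta(\epsilon)=\sqrt{\epsilon\,(2r+2R-\epsilon)}\,.
\]
Moving the entrance to the right by less than a period can only discard
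trajectories, and averaging over this shift makes $\xi$ uniform modulo $2R$. Hence
\begin{equation}\label{direct}
t(L)-\mu\ge{1\over2r}\int_0^{r-1}d\epsilon\;d(\epsilon)\,F(\epsilon)\,.
\end{equation}
Here $F$ is the fraction of $\xi$ for which the points $\xi-kd$, $0\le k<n$, all
satisfy the distance condition, and $n=L/d+O(1)$ is a number of arcs sufficient to
span the sample. Each point excludes a fraction at most $\delta/R$, so
$F\ge1-n\delta/R$. We use $\delta^2\le2(r+R)\epsilon$ and integrate up to
$\epsilon=R^2/2(r+R)n^2$, with the result
\begin{equation}\label{low2}
\liminf_{L\to\infty}L^2\,[t(L)-\mu]\ge{a^3R^2\over12\,r\,(r+R)}\,.
\end{equation}
This excludes Eq.~(\ref{ps}) for every $R>0$, whatever the value of $\lambda$. The
limit $R\to0$ considered in \cite{PS06} has to be taken before $L\to\infty$ if the
saturation is to be exponential.

For typical parameters the approach is slower still. Call $\epsilon_*\in(0,r-1)$
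resonant if $d_*=d(\epsilon_*)=2Ri/j$ with coprime integers $i,j$, and if
$j\delta_*<R$ for $\delta_*=\delta(\epsilon_*)$. There is then a family of periodic
skipping orbits which always pass between the tops. Their possible existence was
noted in \cite{SP05}. They have measure zero, but their neighborhood matters, just
as for the marginally unstable orbits of mushroom billiards \cite{AMK05,DG11},
whose analysis we adapt. For $\epsilon$ near $\epsilon_*$ the points $\xi-kd$ lie
within $n|d-d_*|$ of the lattice through $\xi$ with spacing $2R/j$, all on the same
side. The excluded $\xi$ are thus covered, modulo $2R$, by $j$ intervals of length
$2\delta+n|d-d_*|$, and
\[
F\ge1-{j\delta\over R}-{jn|d-d_*|\over2R}\,.
\]
This is positive in a window of width $O(1/L)$ around $\epsilon_*$. Any finite
number of such windows are disjoint for large $L$. Integrating over them in
Eq.~(\ref{direct}), with $d'(\epsilon)=4(r-1-\epsilon)/d$, we obtain
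\begin{equation}\label{low1}
\liminf_{L\to\infty}L\,[t(L)-\mu]\ge
\sum_{\epsilon_*}{R\,d_*^3\,(1-j\delta_*/R)^2\over4rj\,(r-1-\epsilon_*)}\,.
\end{equation}

To see that resonances exist, let $\alpha=a/2R$. Since $d'(0)>0$, every fraction
$i/j$ slightly above $\alpha$ is attained at some $\epsilon_*=O(i/j-\alpha)$. There
$(j\delta_*/R)^2\le Kj^2(i/j-\alpha)$, where $K$ depends only on $r$ and $R$. The odd
convergents of the continued fraction of $\alpha$ lie above $\alpha$, and for them
$j^2(i/j-\alpha)$ is less than the inverse of the next partial quotient. For almost
every $\alpha$ the partial quotients with even index are unbounded (\cite{Khi64},
Theorem~30). As $\alpha$ is a smooth function of $r$ with positive derivative, the
right-hand side of Eq.~(\ref{low1}) is positive for each $R$ and almost every
$r>1$. Neither Eq.~(\ref{low2}) nor Eq.~(\ref{low1}) assumes ergodicity. They are
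lower bounds only, and we have not proved a matching upper bound for this billiard.

All of our statements are classical, in the sense that the number of modes is sent
to infinity first. The algebraic tails are carried by layers of phase space which
become thinner as the wire grows. In a quantum wire we expect them to be cut off
when these layers hold less than one mode, and on much longer scales tunneling out
of the regular component removes the saturation itself \cite{F+06}. The crossover
between these regimes remains to be worked out.

\end{document}
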